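# Impurity Splitting of the Fractional Quantum Hall Degeneracy with Coulomb Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels of electrons on a torus of side $L$ at filling $P/Q$ form $Q$-fold multiplets, which impurities split. We bound the splitting without expanding in the impurity strength and without assuming a short-range interaction. For every interaction, the width of the lowest $Q$ levels is bounded by the curvature of the impurity potential, uniformly in $L$. For random impurities and unscreened Coulomb interaction, we prove that outside a very unlikely set of samples, a stable gap forces the levels below it into $Q$-fold multiplets whose widths vanish as a power of $L$. Local indistinguishability of the ground states is not assumed, and all Landau levels may be retained.

PACS number(s): 73.43.Cd, 71.23.-k

## 1 Introduction

At filling $\nu=P/Q$, with $P$ and $Q$ coprime, the clean Hamiltonian on a torus commutes with two magnetic translations of the centre of mass [1]. They obey
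$$T_1T_2=\omega T_2T_1,\qquad \omega=e^{2\pi iP/Q},\tag{1}$$
so every multiplicity is divisible by $Q$. An impurity potential breaks this symmetry. Tao and Haldane [2] and Wen and Niu [3] argued that the degeneracy of an incompressible liquid returns as $L\to\infty$. Chen and Ge [4] expressed the leading first-order term for the Coulomb system through $sl_q(2)$ and treated it by a Bethe Ansatz. The perturbation is extensive, however, so a first-order calculation gives no control of a large sample at fixed impurity strength.

The later nonperturbative results rest on locality. Hastings and Wen [5] obtained an exponentially small splitting for short-range Hamiltonians. They assumed that the gap stays open along a path from the clean system and that the clean ground states are locally indistinguishable. The stability theorems of Refs. [6,7] and the index theory of Ref. [8] also require rapidly decaying interactions. Lapa and Levin [9] treated weak summable power-law perturbations of symmetry-breaking models. Granet and Levin [10] studied non-summable interactions in toy models, and pointed out that the splitting is not understood in this regime. The Coulomb interaction in the plane is of this non-summable kind.

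We establish two results.

(1) For any translation-invariant interaction and any smooth potential $V$, the lowest $Q$ levels lie within $C_Q\|\nabla^2V\|_\infty$ of each other, where $\nabla^2V$ is the Hessian in units of the magnetic length. No gap is assumed, and the order in $V$ is optimal (Theorem 1).

(2) Take the repulsion $|x|^{-\alpha}$, with $0<\alpha<2$ and any strength, and a bounded stationary random potential built from a Gaussian field. Outside a set of samples whose probability tends to zero, any bounded group of levels below a stable gap consists of $Q$-fold multiplets of vanishing width (Theorem 2). For the Coulomb interaction the width is at most
$$C L^{-2/5}(\log L)^{4/5}\ \ \text{(lowest Landau level)},\qquad C L^{-2/15}(\log L)^{2/5}\ \ \text{(all Landau levels)}.\tag{2}$$
To our knowledge this is the first proof that a stable gap forces the impurity splitting of the Coulomb system to vanish. We do not prove that the Coulomb system has a gap.

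In place of locality we use the translation invariance of the disorder distribution. Constraints from such average symmetries have been studied for local spin systems [11,12], and Koma [13] averaged over translates of the potential to estimate the Hall conductance. We also use the twisted boundary conditions of Niu, Thouless and Wu [14].

Sec. 2 contains two inequalities for Gaussian fields. Sec. 3 introduces the model and proves point (1). Sec. 4 bounds the density response in the presence of a long-range interaction. Sec. 5 proves point (2), and Sec. 6 discusses what remains open. The positive constants $C,c$ may change from line to line but never depend on $L$.

## 2 Winding Phases of a Stationary Gaussian Field

Let $\mathbb T=\mathbb R^2/L\mathbb Z^2$ with $L>2$, and put $\epsilon=2\pi/L$. Let $\mathcal X$ be the space of real trigonometric polynomials on $\mathbb T$ with wave vectors in a finite symmetric set. It carries the norm of $L^2(\mathbb T)$. No constant below depends on the choice of this set.

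Let $\xi$ be a centred Gaussian field in $\mathcal X$ whose covariance $\mathcal C$ is a Fourier multiplier with
$$0<\mathcal C(k)=\mathcal C(-k)\le C_0(1+|k|)^{-5}.\tag{3}$$
Its law is invariant under $\xi\mapsto\xi_\theta=\xi(\cdot-\epsilon\theta)$ for every $\theta\in\mathbb R^2$.

Write $D$ for the gradient on $\mathcal X$, and set
$$Z_if(\xi)=\partial_{\theta_i}f(\xi_\theta)\big|_{\theta=0}=\epsilon\langle\partial_iDf,\xi\rangle .$$
Gaussian integration by parts gives
$$\mathbb E[f_1Z_if_2]=\epsilon\,\mathbb E\langle Df_1,\mathcal C\partial_iDf_2\rangle .\tag{4}$$
The term containing $\operatorname{tr}(\mathcal C\partial_iD^2f_2)$ is absent because $\mathcal C\partial_i$ is antisymmetric. By mollification, Eq. (4) holds for all bounded Lipschitz functions, and we extend it bilinearly to complex ones. Eq. (3) gives $\|\mathcal C\partial_i\|\le C_0$.

The factor $\epsilon$ in Eq. (4) makes it unlikely that a regular phase winds under a translation of length $\epsilon$.

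**Lemma 1.** *Let $m\ge0$ be a bounded function on $\mathcal X$, with Lipschitz constant at most $b$, invariant under translations in direction $i$. Let $e^{i\gamma}$ be locally Lipschitz on $\{m>0\}$, with $\|D\gamma\|\le b\,m^{1-p}$ for some $p>1$. Let $\Omega(\xi)$ be the continuous increment of $\gamma$ along $\xi_{se_i}$, $0\le s\le1$. If $\Omega$ is locally constant and $|\Omega|\ge\Omega_0>0$, then*
$$\mathbb E\,e^{\beta m^p}\le2,\qquad \beta=\frac{\Omega_0L}{4\pi pC_0b^2}.\tag{5}$$

*Proof.* For $\tau>0$ put
$$v=\operatorname{sgn}(\Omega)\,\big(e^{\beta m^p}-e^{\beta\tau^p}\big)_+ ,$$
with $v=0$ where $m=0$. This function is Lipschitz and invariant under translations in direction $i$.

Apply Eq. (4) to $f_1=ve^{-i\gamma}$ and $f_2=\chi(m)e^{i\gamma}$, where $\chi$ is Lipschitz, vanishes on $[0,\tau/4]$ and equals one on $[\tau/2,\infty)$. The term quadratic in $D\gamma$ vanishes by antisymmetry, so
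$$\mathbb E[vZ_i\gamma]=\epsilon\,\mathbb E\langle Dv,\mathcal C\partial_iD\gamma\rangle .$$
By stationarity we may average the left side along $\xi_{se_i}$. It therefore equals $\mathbb E[v\Omega]$, which is at least $\Omega_0(\mathbb Ee^{\beta m^p}-e^{\beta\tau^p})$. The right side is at most
$$\epsilon C_0p\beta b^2\,\mathbb Ee^{\beta m^p}=\tfrac12\Omega_0\,\mathbb Ee^{\beta m^p}.$$
Letting $\tau\to0$ proves the claim. ∎

**Lemma 2.** *Let $f$ be a bounded real function on $\mathcal X$ with Lipschitz constant at most $b$, such that $\theta\mapsto f(\xi_\theta)$ is $\mathbb Z^2$-periodic. Let $O(\xi)$ be the oscillation (maximum minus minimum) of this periodic function, and $\Gamma(\xi)$ its Lipschitz constant. For $M\ge1$ and $t>0$,*
$$\mathbb P\,(O\ge t,\ \Gamma\le MO)\le CM\exp\Big(-\frac{cLt^2}{Mb^2}\Big).\tag{6}$$

*Proof.* Fix a direction $i$ and, for an integer $l\ne0$, put
$$c_l(\xi)=\int_0^1f(\xi_{se_i})e^{-2\pi ils}\,ds .$$
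Lemma 1 applies with $m=|c_l|$, $\gamma=\arg c_l$, $p=2$ and $\Omega=2\pi l$. In the Orlicz norm $\|Y\|_*=\inf\{a>0:\mathbb Ee^{|Y|^2/a^2}\le2\}$ it gives $\|c_l\|_*\le Cb(|l|L)^{-1/2}$. By the triangle inequality,
$$A_i=\sum_{0<|l|\le C_1M}|c_l|\qquad\text{satisfies}\qquad\|A_i\|_*\le Cb\sqrt{M/L}.$$
The numerical constant $C_1$ is chosen below.

Suppose that the event in Eq. (6) occurs. Join a maximum to a minimum by two segments parallel to the axes. On one of the two lines, say in direction $i$, the oscillation is at least $O/2$. It is then at least $O/4$ on all parallel lines within distance $1/(8M)$.

On each of these lines, convolve with Jackson's kernel of degree at most $C_1M$. This changes the function by at most $C\Gamma/(C_1M)$, which is at most $O/16$ for large $C_1$. It does not increase the modulus of any Fourier coefficient. Hence $A_i(\xi_\theta)\ge t/16$ on a set of $\theta\in[0,1]^2$ of area at least $1/(4M)$.

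By stationarity and Markov's inequality, the probability in Eq. (6) is at most $4M\sum_i\mathbb P(A_i\ge t/16)$. The bound on $\|A_i\|_*$ completes the proof. ∎

## 3 Magnetic Translations and a Universal Bound on the Splitting

We set $\hbar$, the mass and the magnetic length equal to one. The torus carries $N_s=L^2/2\pi$ flux quanta and $N=\nu N_s$ spinless electrons, where $0<\nu=P/Q<1$. Thus $\epsilon=L/N_s$ and $N\epsilon^2=2\pi\nu$. The Hamiltonian is
$$H(V)=\sum_{n=1}^N\Big[\tfrac12(p_n+A(x_n))^2+V(x_n)\Big]+W,\qquad W=\sum_{n<n'}w(x_n-x_{n'}).\tag{7}$$
Here $w$ is even, integrable and bounded below, and $H$ is defined by its quadratic form. We call Eq. (7) the *full model*, and its compression to the lowest Landau level the *projected model*. This section applies to both.

Let $E_1\le E_2\le\cdots$ be the eigenvalues, and let $\Pi_j$ project on the first $j$ eigenvectors. We write
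$$g_j=E_{j+1}-E_j,\qquad S_j=E_1+\dots+E_j .$$
Matrix elements refer to this eigenbasis.

Let $T_i$ be the magnetic translation of all electrons by $\epsilon e_i$. These operators preserve the boundary conditions and the Landau levels. With a suitable orientation they satisfy Eq. (1), and
$$T_iH(V)T_i^\dagger=H\big(V(\cdot-\epsilon e_i)\big).\tag{8}$$
Translating $V$ by $\epsilon\theta$ with non-integer $\theta$ is unitarily equivalent to twisting the boundary conditions. As $\theta$ runs over $[0,1]^2$, all twists occur.

As in the argument of Lieb, Schultz and Mattis [15], we add the effects of two opposite translations. The operator $T_iHT_i^\dagger+T_i^\dagger HT_i-2H$ is a sum of second differences of $V$, so its norm is at most $N\epsilon^2\|\partial_i^2V\|_\infty$. Take its trace against $\Pi_j$. The terms with both indices at most $j$ cancel, which leaves
$$\sum_{a\le j<b}(E_b-E_a)\big(|(T_i)_{ba}|^2+|(T_i)_{ab}|^2\big)\le2\pi\nu j\|\partial_i^2V\|_\infty .$$
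Put $y_i=\|\Pi_j^\perp T_i\Pi_j\|_{\rm HS}$. By unitarity this also equals $\|\Pi_jT_i\Pi_j^\perp\|_{\rm HS}$. With $y=y_1^2+y_2^2$ we obtain
$$g_j\,y\le\pi\nu j\big(\|\partial_1^2V\|_\infty+\|\partial_2^2V\|_\infty\big).\tag{9}$$

We next bound $y$ from below by a determinant argument, of the kind used for almost commuting unitaries [16]. The $j\times j$ matrices $t_i=\Pi_jT_i\Pi_j$ are contractions, and Eq. (1) gives
$$t_1t_2-\omega t_2t_1=\omega\Pi_jT_2\Pi_j^\perp T_1\Pi_j-\Pi_jT_1\Pi_j^\perp T_2\Pi_j .$$
The right side has trace norm at most $2y_1y_2\le y$.

For contractions $X,X'$ one has $|\det X-\det X'|\le\|X-X'\|_{\rm tr}$. This follows by differentiating along the segment between them, since the adjugate of a contraction is a contraction. Also, if $s_a\le1$ are the singular values of $t_1$ and $t_2$ taken together, then
$$|\det t_1\det t_2|\ge\prod_a s_a^2\ge1-\sum_a(1-s_a^2)=1-y.$$
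Therefore
$$|1-\omega^j|\,(1-y)\le y.\tag{10}$$
Eqs. (9) and (10) give our first conclusion.

**Theorem 1.** *In both models, for every $w$, every $V\in C^2(\mathbb T)$ and every $j$ not divisible by $Q$,*
$$E_{j+1}-E_j\le\pi\nu j\Big(1+\frac1{2|\sin\pi j\nu|}\Big)\big(\|\partial_1^2V\|_\infty+\|\partial_2^2V\|_\infty\big).\tag{11}$$
*In particular $E_Q-E_1\le C_Q\|\nabla^2V\|_\infty$, independently of $N$ and of the interaction.*

The order in $V$ cannot be improved at this level of generality. Take the projected model with $w=0$, $Q\ge3$ and $N_s=Ql^2$ for an integer $l$, and let
$$V=\lambda(\cos kx^{(1)}+\cos kx^{(2)}),\qquad k^2=2\pi/Q .$$
The one-particle Hamiltonian is then, up to constants, a direct sum of $l^2$ Harper matrices at flux $1/Q$, and exactly $P$ bands are filled. All gaps of the Harper spectrum are open except the central one at even $Q$ [17]. Since $P\ne Q/2$, we get $E_2-E_1\ge c_Q|\lambda|$ for every $l$. A splitting that vanishes with $L$ therefore requires further input.

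## 4 Density Response with Long-Range Interaction

From now on $w$ is the periodic version of $e^2|x|^{-\alpha}$ with a neutralizing background, where $e^2\ge0$ and $0<\alpha<2$:
$$w=\frac{2e^2}{\Gamma(\alpha/2)}\int_0^\infty G_s\,\frac{ds}{s^{1+\alpha}},\qquad G_s(x)=\sum_{l\in\mathbb Z^2}e^{-|x+lL|^2/s^2}-\frac{\pi s^2}{L^2}=\frac{\pi s^2}{L^2}\sum_{k\ne0}e^{-s^2k^2/4+ik\cdot x}.\tag{12}$$
The Coulomb case is $\alpha=1$. Each $G_s$ is positive definite and has mean zero. The two series give
$$G_s\ge-\frac{\pi s^2}{L^2},\qquad |G_s|\le C,\qquad\|G_s\|_1\le2\pi s^2,\qquad\|\nabla G_s\|_1\le Cs\,e^{-s^2/L^2}.\tag{13}$$
For the second and fourth bounds, use the first series when $s\le L$ and the second when $s\ge L$.

Define
$$\Lambda=1+\int_1^Ls^{-\alpha}ds\quad\text{(projected model)},\qquad\Lambda=L^{(4-2\alpha)/(4-\alpha)}\quad\text{(full model)}.\tag{14}$$
In both cases $\Lambda\ge1$, and $\Lambda/L$ tends to zero as a power of $L$. Fix a real single-impurity potential $u\in C_c^\infty(\mathbb R^2)$.

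**Lemma 3.** *Fix $d$ and $B$, and suppose that $\|V\|_\infty\le C$ and $E_d-E_1\le B$. Let $\rho$ be the sum of the particle densities of the first $d$ eigenvectors. Then*
$$\sup_{x_0}\int_{|x-x_0|<1}\rho(x)\,dx\le C\Lambda .\tag{15}$$
*Moreover, for real $\sigma\in L^2(\mathbb T)$, $f=u*\sigma$ and $F=\sum_nf(x_n)$,*
$$\sum_{a\le d<b}(E_b-E_a)|F_{ba}|^2\le C\Lambda\|\sigma\|_2^2 .\tag{16}$$

*Proof.* The left side of Eq. (16) equals $\frac12\operatorname{tr}\Pi_d[F,[H,F]]$. Let $K(x,y)$ be the kernel of the projection on the lowest Landau level. The method of images gives
$$|K(x,y)|\le\kappa(x-y):=Ce^{-|x-y|^2/4},\qquad K(x,x)=\frac1{2\pi}+O(e^{-L^2/4}),$$
with distances measured on the torus. We treat the two models in turn.

**(i) The projected model.** Here $\rho(x)\le d\,K(x,x)$ by the Pauli principle, which proves Eq. (15).

Eq. (16) is a form of the projected sum rule of Ref. [18] that holds for inhomogeneous states. Let $\psi(x)$ be the projected field operator and $\hat\rho(x)=\psi^\dagger(x)\psi(x)$. These operators are uniformly bounded, and $[\hat\rho(z),\psi(x)]=-K(x,z)\psi(z)$. We have $F=\int f\hat\rho$ and, up to a constant,
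$$H=\frac12\iint w(x-y)\hat\rho(x)\hat\rho(y)+\int V\hat\rho-\frac12\iint w(x-y)K(x,y)\psi^\dagger(x)\psi(y).\tag{17}$$
By Young's inequality it suffices to find a function $\mu$ such that
$$\|[\hat\rho(z'),[\hat\rho(z),H]]\|\le\mu(z-z'),\qquad\|\mu\|_1\le C\Lambda .$$

Each commutator supplies a factor $\kappa$. Hence the last two terms of Eq. (17) contribute at most $C(\|V\|_\infty+\|w\kappa\|_1)\le C$ to $\|\mu\|_1$.

The commutator of $\hat\rho(z)$ with the first term is
$$\frac12\iint\big[w(x-y)-w(z-y)\big]\,\big\{[\hat\rho(z),\hat\rho(x)],\hat\rho(y)\big\}\,dx\,dy .$$
We were free to subtract $w(z-y)$ because $\int[\hat\rho(z),\hat\rho(x)]\,dx=0$, by conservation of charge. After a further commutator with $\hat\rho(z')$, the norm is at most
$$C\iint|w(x-y)-w(z-y)|\,\kappa(x-z)\big[\kappa(z'-z)+\kappa(z'-x)+\kappa(z'-y)\big]dx\,dy .$$
This is a function of $z-z'$ whose integral is at most $C\int\kappa(x)\|w(\cdot+x)-w\|_1dx$. By Eq. (13),
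$$\|w(\cdot+x)-w\|_1\le C\int_0^1s^{1-\alpha}ds+C|x|\int_1^\infty s^{-\alpha}e^{-s^2/L^2}ds\le C(1+|x|)\Lambda .$$
This proves Eq. (16).

**(ii) The full model.** Now $F$ commutes with $W$, and the left side of Eq. (16) equals $\frac12\int|\nabla f|^2\rho$. Since $|\nabla f|^2\le\|\nabla u\|_1\,(|\nabla u|*\sigma^2)$, Eq. (16) follows from Eq. (15). We prove the latter by comparing the systems with $N$ and $N-1$ electrons.

*The potential of a configuration.* Split the integral in Eq. (12) at $R=L^{2/(4-\alpha)}$, and write $w=w_<+w_>$. Note that $R^{2-\alpha}=R^{-\alpha/2}L=\Lambda$. By Eq. (13),
$$w_<\ge-C\Lambda/L^2,\qquad\|w_<\|_1\le C\Lambda,\qquad w_>(0)\le CR^{-\alpha}.$$
For a configuration of at most $N$ points put
$$Y=1+\frac1N\sum_{n,n'}w_>(x_n-x_{n'})\ge1 .$$
The scales $s<1$ contribute at least $-CN$ to $W$, by the lower bound on $G_s$. The scales $1<s<R$ also contribute at least $-CN$, by positive definiteness. Hence $Y\le C+2W/N$. It follows that $\langle Y\rangle\le C$ in every state of energy at most $CN$, whether antisymmetric or not. The Cauchy–Schwarz inequality for the positive definite kernel $w_>$ gives, for every $z$,
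$$\Big|\sum_nw_>(z-x_n)\Big|\le\big(w_>(0)NY\big)^{1/2}\le C\Lambda Y.\tag{18}$$

Let $\mathcal E_{N'}$ be the ground-state energy of $N'$ electrons. For $N'\le N$ we have $\mathcal E_{N'}\le CN$. To see this, use as a trial state the normalized trace over the $N'$-electron space of the lowest Landau level. Its pair density is $K(x,x)K(y,y)-|K(x,y)|^2$ times a factor at most one. The direct energy is $O(1)$ because $w$ has mean zero, and the exchange energy is $O(N)$.

*Adding an electron.* Let $\Psi_0$ be a normalized ground state of $N-1$ electrons. Choose a smooth function $0\le\eta\le1$ that vanishes for $|x|\le\frac12$ and equals one for $|x|\ge1$. Put $J_z=\prod_n\eta(x_n-z)$. Add to $J_z\Psi_0$ one electron in a fixed smooth wave packet supported in $|x|<\frac12$, translated magnetically to $z$. The terms produced by antisymmetrization have disjoint supports, so there are no cross terms. The localization formula gives
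$$\langle J_z\Psi_0,(H-\mathcal E_{N-1})J_z\Psi_0\rangle=\tfrac12\big\||\nabla J_z|\Psi_0\big\|^2 .$$

Now average over $z\in\mathbb T$. The last expression and the one-body energy of the new electron are $O(1)$. The interaction of the new electron with the others is at most $N\|w_<\|_1/L^2+C\Lambda\langle Y\rangle\le C\Lambda$, by Eq. (18). The average of $\|J_z\Psi_0\|^2$ is at least $1-\pi N/L^2\ge\frac12$. The variational principle therefore gives
$$\mathcal E_N-\mathcal E_{N-1}\le C\Lambda .\tag{19}$$

*The local density.* Let $\Psi$ be one of the first $d$ eigenvectors, with eigenvalue $E\le\mathcal E_N+B$. Put $\chi(x)=e^{-|x-x_0|}$ and $\Phi=\chi(x_1)\Psi$. Since $|\nabla\chi|\le\chi$, the localization formula gives
$$\langle\Phi,(H-E)\Phi\rangle\le\tfrac12\|\Phi\|^2 .$$
In particular $\langle Y\rangle\le C$ in the normalized state $\Phi/\|\Phi\|$.

The interaction of the first electron with the others is at least $-C\Lambda Y$, by Eq. (18) and the bounds on $w_<$ and $w_>(0)$. The function $\Phi$ is antisymmetric in the other electrons, so their energy is at least $\mathcal E_{N-1}$. By Eq. (19), the mean kinetic energy of the first electron is at most $C_2\Lambda$.

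Let $\gamma_\Psi$ be the one-body density matrix of $\Psi$, so that $0\le\gamma_\Psi\le1$. The reduced state of the first electron in $\Phi$ is proportional to $\chi\gamma_\Psi\chi$. At least half of its weight lies in the Landau levels of energy at most $2C_2\Lambda$. The projection $K_\Lambda$ on these levels satisfies $K_\Lambda(x,x)\le C\Lambda$, by the diamagnetic inequality for the heat kernel at time $1/\Lambda$. Thus
$$\int\chi^2\rho_\Psi=\operatorname{tr}\chi\gamma_\Psi\chi\le2\operatorname{tr}K_\Lambda\chi\gamma_\Psi\chi\le2\operatorname{tr}\chi K_\Lambda\chi\le C\Lambda .$$
This proves Eq. (15). ∎

## 5 Degeneracy in the Presence of Random Impurities

Let $\xi$ be the field of Sec. 2. We take
$$V_\xi=u*\varphi(\xi),\tag{20}$$
where $\varphi$ is a smooth real function with $\varphi,\varphi',\varphi''$ bounded. An example is $\varphi=\lambda\tanh$, with any $\lambda$. The potential and its derivatives are bounded uniformly in $\xi$ and $L$. By Eq. (8), every $E_a(\xi_\theta)$ is $\mathbb Z^2$-periodic in $\theta$.

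Fix an integer $d\ge1$ and positive numbers $B,\Delta,r$, and put
$$\mathcal G=\{\xi\in\mathcal X:\ E_d-E_1<B,\quad E_{d+1}-E_d>\Delta\}.\tag{21}$$
We call a sample $\xi$ **stably gapped** if $\xi+h\in\mathcal G$ for all $h\in\mathcal X$ with $\|h\|_2<r$.

The norm here is not divided by the area, so these perturbations have root mean square below $r/L$. The width $B$ need not be small compared with $\Delta$. For $d=Q$ the condition on the width holds automatically for a suitable $B$, by Theorem 1.

The argument has four steps.

**(i) The gap extends to all boundary conditions.** Let
$$\varrho(\xi)=\min\{r,\operatorname{dist}(\xi,\mathcal X\setminus\mathcal G)\},\qquad\zeta(\xi)=\min\Big\{1,\Big(\frac4r\min_\theta\varrho(\xi_\theta)-1\Big)_+\Big\}.$$
A sample is stably gapped exactly when $\varrho=r$. The function $\varrho$ is 1-Lipschitz, and $\varrho(\xi_\theta)$ is periodic in $\theta$. The cutoff $\zeta$ is translation invariant and $(4/r)$-Lipschitz.

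The Lipschitz constant of $\theta\mapsto\varrho(\xi_\theta)$ is at most $\epsilon\|\nabla\xi\|_2$. Eq. (3) gives $\mathbb E\exp(\|\nabla\xi\|_2^2/4C_0)\le e^{CL^2}$. Hence $\epsilon\|\nabla\xi\|_2\le C$ outside an event of probability $e^{-L^2}$. If $\varrho=r$ and $\zeta<1$, the oscillation of $\varrho(\xi_\theta)$ exceeds $r/2$. Lemma 2 therefore yields
$$\mathbb P(\xi\text{ is stably gapped and }\zeta<1)\le Ce^{-cL}.\tag{22}$$

**(ii) Dependence on the impurities.** Suppose that $\zeta(\xi)>0$ and $\|h\|_2=1$. The segment $\xi+sh$, $|s|<r/4$, lies in $\mathcal G$. A prime on an operator or a vector will denote $\partial_s$.

The operators $H'$ and $H''$ are the one-body potentials $u*(\varphi'h)$ and $u*(\varphi''h^2)$. Lemma 3 and first-order perturbation theory for $\Pi_d$ give
$$\|\Pi_d^\perp H'\Pi_d\|_{\rm HS}^2+\|\Pi_d'\Pi_d\|_{\rm HS}^2+\|\Pi_dH''\Pi_d\|\le C\Lambda .\tag{23}$$

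Choose an orthonormal frame $\phi_a(s)$ of the range of $\Pi_d$ with $\phi_a'=\Pi_d'\phi_a$, and put $\mathsf A_{ab}=\langle\phi_a,H\phi_b\rangle$. Since $\phi_a'$ is orthogonal to this range,
$$\mathsf A'_{ab}=\langle\phi_a,H'\phi_b\rangle,\qquad\mathsf A''_{ab}=\langle\phi_a,(H''+\Pi_d'H'+H'\Pi_d')\phi_b\rangle .$$
The traceless part $\mathsf A_0$ of $\mathsf A$ thus obeys $\|\mathsf A_0\|\le B$ and $\|\mathsf A_0''\|\le C\Lambda$. Taylor's formula with step $s_0=r/(8\sqrt\Lambda)$ gives
$$\|\mathsf A_0'(0)\|\le\frac{2B}{s_0}+C\Lambda s_0\le C\sqrt\Lambda .\tag{24}$$
This estimate takes the place of local indistinguishability.

By Weyl's inequality, each $E_a-S_d/d$ with $a\le d$ has gradient at most $C\sqrt\Lambda$ on $\{\zeta>0\}$. Eqs. (23) and (24) also bound $\sum_{a\le j<b}|H'_{ba}|^2$ by $C\Lambda$. Therefore
$$\|\Pi_j'\Pi_j\|_{\rm HS}\le C\sqrt\Lambda/g_j\qquad(j\le d,\ g_j>0).\tag{25}$$

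**(iii) Dependence on the boundary conditions.** A dot will denote $\partial_{\theta_i}$ along $\xi_\theta$. We have $\|\ddot H\|\le N\epsilon^2\|\partial_i^2V\|_\infty\le C$.

For $j\le d$, let $O_j$ be the oscillation of $S_j(\xi_\theta)$ over all $\theta$. The quantity $S_j$ is the minimum of $\operatorname{tr}\Pi H$ over projections $\Pi$ of rank $j$, so $S_j-C\theta_i^2$ is concave in $\theta_i$. If the slope of $S_j$ at some point is $v$, then a step $-v/(2C)$ lowers $S_j$ by at least $v^2/(4C)$. Hence
$$|\dot S_j|\le C\sqrt{O_j},\tag{26}$$
and periodicity then gives $O_j\le C$.

Suppose that $g_j\ge m>0$ along one period. Then
$$\ddot S_j=\operatorname{tr}\Pi_j\ddot H-2\sum_{a\le j<b}\frac{|\dot H_{ba}|^2}{E_b-E_a}.$$
The left side integrates to zero over the period, so
$$\int_0^1\|\dot\Pi_j\Pi_j\|_{\rm HS}^2\,d\theta_i\le C/m .\tag{27}$$

Now let $\zeta(\xi)>0$ and consider the family $(\xi+sh)_\theta$ at $s=0$. We have
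$$\dot S_d'=\operatorname{tr}\Pi_d\dot H'+\operatorname{tr}\dot\Pi_dH' .$$
Let $f$ be the one-body potential in $H'$. By Eq. (15), the first term has modulus at most
$$\epsilon\int|\nabla f|\rho\le\epsilon(dN)^{1/2}\Big(\int|\nabla f|^2\rho\Big)^{1/2}\le C\sqrt\Lambda .$$
The modulus of the second term has integral at most $C\sqrt\Lambda$ over a period, by Eqs. (23) and (27). It follows that $S_d(\xi)-S_d(\xi_\theta)$ has gradient at most $C\sqrt\Lambda$ for $\theta\in[0,1]^2$. By step (ii), the same holds with $S_j$ in place of $S_d$.

The function
$$\zeta(\xi)\Big[S_j(\xi)-\int_{[0,1]^2}S_j(\xi_\theta)\,d\theta\Big]$$
is therefore bounded and $C\sqrt\Lambda$-Lipschitz on all of $\mathcal X$. We apply Lemma 2 to it. Eq. (26) allows the choice $M=Ct^{-1/2}$, and for $0<t\le1$ we find
$$\mathbb P(\zeta=1,\ O_j\ge t)\le Ct^{-1/2}\exp(-cLt^{5/2}/\Lambda).\tag{28}$$

**(iv) A gap inside a multiplet produces a winding phase.** Let $j\le d$ be an integer not divisible by $Q$. Put
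$$m(\xi)=\zeta(\xi)\min_\theta g_j(\xi_\theta)\quad\text{if }j<d,\qquad m(\xi)=\zeta(\xi)\Delta\quad\text{if }j=d .$$
This function is bounded and translation invariant. It is $C\sqrt\Lambda$-Lipschitz by step (ii), and $g_j(\xi_\theta)\ge m(\xi)$ for all $\theta$.

On $\{m>0\}$, solve the parallel transport equation $\dot U=[\dot\Pi_j,\Pi_j]U$ along $\xi_{\theta_1e_1}$, with $U=1$ at $\theta_1=0$. Let $U(\xi)$ be the value at $\theta_1=1$. By Eq. (8), the operator $T_1^\dagger U(\xi)$ maps the range of $\Pi_j(\xi)$ unitarily to itself. Its determinant on this range defines a smooth Berry phase $e^{i\gamma(\xi)}$.

To differentiate $\gamma$, choose a frame at $\theta_1=0$ that is smooth in $s$, and transport it in $\theta_1$. Call the result $\phi_1,\dots,\phi_j$, and put $\mathcal A=\sum_a\langle\phi_a,\phi_a'\rangle$. The definition of $\gamma$ gives $\mathcal A(1)-\mathcal A(0)=i\gamma'$. The condition $\langle\phi_a,\dot\phi_a\rangle=0$ gives $\dot{\mathcal A}=2i\operatorname{Im}\sum_a\langle\dot\phi_a,\phi_a'\rangle$. Thus
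$$\gamma'=2\operatorname{Im}\int_0^1\operatorname{tr}\big(\Pi_j\dot\Pi_j\Pi_j'\big)\,d\theta_1 .$$
Eqs. (25) and (27) now imply
$$\|D\gamma\|\le C\sqrt\Lambda\;m^{-3/2}.\tag{29}$$

Next we translate in the second direction. Eq. (8) gives $U(\xi_{e_2})=T_2U(\xi)T_2^\dagger$, and Eq. (1) gives $T_2^\dagger T_1^\dagger T_2=\omega^{-1}T_1^\dagger$. Hence
$$e^{i\gamma(\xi_{e_2})}=\omega^{-j}e^{i\gamma(\xi)}.\tag{30}$$
The increment $\Omega$ of $\gamma$ along this translation is continuous in $\xi$ and lies in $-2\pi jP/Q+2\pi\mathbb Z$. It is therefore locally constant, and $|\Omega|\ge2\pi/Q$. Lemma 1 with $p=5/2$ gives
$$\mathbb P(m\ge t)\le2\exp(-cLt^{5/2}/\Lambda).\tag{31}$$

We can now combine the four steps. Discard the event in Eq. (22), so that every remaining stably gapped sample has $\zeta=1$.

If $Q$ does not divide $d$, then Eq. (31) with $j=d$ and $t=\Delta$ shows that $\zeta=1$ itself has probability at most $2e^{-cL/\Lambda}$.

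If $Q$ divides $d$, discard also the finitely many events in Eqs. (28) and (31), with $t$ replaced by $t'=t/(5Q)$. Each $E_a=S_a-S_{a-1}$ with $a\le d$ then oscillates by less than $2t'$. Each $g_j$ with $j<d$ and $Q\nmid j$ is below $t'$ at some $\theta$, and hence below $5t'$ at every $\theta$. Adding the $Q-1$ spacings within a multiplet gives the main result.

**Theorem 2.** *Consider either model at filling $P/Q$, with the interaction (12), the random potential (20), and $\Lambda$ given by Eq. (14). There are constants $C,c>0$, depending only on $\nu,\alpha,e^2,u,\varphi,C_0,d,B,\Delta,r$, such that the following holds for every admissible $L$ and every $0<t\le1$. Outside an event of probability at most*
$$C\,t^{-1/2}\exp\big(-c\,L\,t^{5/2}/\Lambda\big),\tag{32}$$
*every stably gapped sample has these properties:*

*(a) the number $d$ is divisible by $Q$;*

*(b) $E_{kQ}-E_{(k-1)Q+1}\le t$ for $k=1,\dots,d/Q$ and for all twisted boundary conditions;*

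*(c) each of $E_1,\dots,E_d$ changes by at most $t$ when the boundary conditions are twisted.*

For large $L$ choose $t=(C'\Lambda\log L/L)^{2/5}$. By taking $C'$ large, the probability (32) can be made smaller than any prescribed inverse power of $L$. For the Coulomb interaction, $\Lambda=1+\log L$ in the projected model and $\Lambda=L^{2/3}$ in the full model. These values give the rates in Eq. (2).

## 6 Concluding Remarks

In a single sample the impurities destroy the symmetry (1). Its phase $\omega$ survives in Eq. (30), and together with stationarity this excludes a gap inside a multiplet for all but very rare samples. The range of the interaction enters the proof only through Lemma 3, where any response bound with $\Lambda\ll L$ is sufficient. This is why every repulsion $|x|^{-\alpha}$ with $0<\alpha<2$ can be treated.

Suppose in particular that the gap above the lowest $Q$ levels stays uniformly open for all potentials with $\|V\|_\infty\le\lambda_0$, as is expected in a Laughlin phase. If $\|u\|_1\|\varphi\|_\infty\le\lambda_0$, every sample is stably gapped. Theorems 1 and 2 then bound the mean splitting $\mathbb E(E_Q-E_1)$ of the Coulomb system by Eq. (2). Stability of this kind has been proved for the $V_1$ pseudopotential on the sphere [19]. We have not proved it for the Coulomb interaction, and Theorem 2 does not say how likely a sample is to be stably gapped.

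Two further limitations should be noted. For $d>Q$, the theorem does not assert that different multiplets merge. Also, the bound is a power of $L$, whereas Ref. [5] gives an exponential under its short-range hypotheses. We do not claim that our exponents are optimal, and the present method does not decide whether the Coulomb splitting is exponentially small.
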